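# Diagonalization of the Anderson model with a diffusive number of channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Established methods need of order $N^2$ operations to resolve the spectrum of an Anderson Hamiltonian on $N$ sites. We give a real-space renormalization algorithm that is provably faster whenever the Kubo conductivity is bounded. In three dimensions it finds all levels in a window of the size of the Thouless energy in time $N^{1+o(1)}$. It finds all levels in a fixed interval in time $N^{5/3+o(1)}$ with ordinary arithmetic, and in time $O(N^{1.46})$ with fast matrix multiplication. In two dimensions the cost is $N^{1+o(1)}$. Localization is not assumed. For disorder with a Lorentzian summand of any positive width the bounds are unconditional and cover the entire spectrum. For pure box disorder the running time remains conditional on the conductivity bound.

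**Highlights**

- on a cube of side $\ell$, the eigenstates in a window of width $\ell^{-2}$ are captured to high accuracy by about $\ell^{d-2}$ functions, compared with $\ell^{d-1}$ surface sites
- these functions can be constructed recursively without being written out
- the resulting eigensolver has subquadratic bit complexity, whether the states are extended, critical or localized

**Keywords:** exact diagonalization, Green function, decimation, energy-level statistics, Lloyd model

## 1. Introduction

Level statistics and multifractal analysis, reviewed by Römer (2022), both start from interior eigenpairs of the Hamiltonian of Anderson (1958),

$$
(H\psi)(x)=v_x\psi(x)-\sum_{x'\sim x}\psi(x'). \tag{1}
$$

We take $d=2$ or $3$ and a periodic lattice of $N=L^d$ sites, with $L$ a power of two. The $v_x$ are independent and identically distributed. Their density is bounded by $\rho_\infty$, and $\mathbb P(|v_x|>t)=O(1/t)$. This includes box, Gaussian and Lorentzian disorder.

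Eliminating a cube of side $\ell$ exactly leaves one unknown for each of its $\sim\ell^{d-1}$ surface sites. In a diffusive sample, however, only $\sim\ell^{d-2}$ channels are expected to transmit across the cube. The same number of levels lies within the Thouless energy $\ell^{-2}$ (Thouless, 1974; Imry, 1986). We turn this picture into an algorithm with a rigorous error and cost analysis.

Let $\hat H$ be the operator (1) on $\mathbb Z^d$, and put $G_y=(\hat H-E-iy)^{-1}$. We say that transport is *at most diffusive* on an interval $J$ if there is a constant $\sigma$ such that

$$
\mathbb E\,\big\|[\theta,\,yG_y]\big\|_{\rm HS}^2\le\sigma\sum_{\text{bonds }xx'}(\theta_x-\theta_{x'})^2 \tag{D}
$$

for all $E\in J$, all $y>0$ and all finitely supported real functions $\theta$. Here HS denotes the Hilbert–Schmidt norm.

Only small $y$ matters, since the resolvent identity gives (D) with $2/y^2$ in place of $\sigma$. Moreover,

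$$
\sum_x(\theta_{x+a}-\theta_x)^2\le|a|^2\sum_{\text{bonds}}(\theta_x-\theta_{x'})^2 .
$$

By translation invariance, (D) therefore follows from a uniform bound on the regularized Kubo conductivity $y^2\sum_x|x|^2\,\mathbb E|G_y(0,x)|^2$.

## 2. Exact diagonalization

Lanczos and kernel-polynomial methods (Cullum and Willoughby, 2002; Weiße et al., 2006) use of order $N$ matrix-vector products to resolve single levels in the band centre, and so cost at least of order $N^2$. Shift-and-invert with nested dissection (George, 1973; Lipton et al., 1979) costs $N^2$ for a single shift in $d=3$. This becomes $N^{2\omega/3}$ if $n\times n$ matrices are multiplied in $O(n^\omega)$ operations. The preconditioned Jacobi–Davidson method of Schenk et al. (2008) is very effective in practice, but comes without a complexity bound.

Rank-structured divide and conquer (Ou and Xia, 2021) costs about $Nr^2$ for off-diagonal rank $r$, and for (1) one has $r\sim L^{d-1}$. Even a cost $Nr^{\omega-1}$ at this rank would be about $N^{1.92}$ in $d=3$ and $N^{1.69}$ in $d=2$. Hierarchical-matrix eigensolvers (Benner et al., 2014) are fast when the ranks stay small, but for undamped waves in a clean medium the ranks are known to grow with the surface area (Engquist and Zhao, 2018). The linear-time solver of Halikias et al. (2026) requires localized eigenvectors.

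Throughout, $c,\epsilon>0$ are fixed and $\omega\in(2,3]$ is any admissible exponent of matrix multiplication. Ordinary arithmetic has $\omega=3$, and $\omega=2.372$ is admissible (Alman et al., 2025). Constants may depend on $c,\epsilon,\omega,\sigma$ and the law of $v_x$, and $N$ is large.

**Theorem 1.** *Let $J\subset[-N,N]$ be an interval of length $|J|\ge1/N$ on which (D) holds. With probability $1-O(N^{-c})$, the algorithm of Sections 5 and 6 returns all eigenvalues of $H$ in $J$, with multiplicity and with error at most $N^{-c}$, in*

$$
O\!\Big(N^{1+\epsilon}\big(1+|J|\,L^{(\omega-1)(d-2)}\big)\Big) \tag{2}
$$

*bit operations. For any of these eigenvalues, a normalized vector with residual at most $N^{-c}$ can then be written out in $O(N^{1+\epsilon})$ further operations.*

**Corollary 2.** *Let $v_x=v_x^0+\gamma\xi_x$ with $\gamma>0$, where the $v^0_x$ are bounded and i.i.d., and the $\xi_x$ are independent standard Cauchy variables. Then (D) holds on all of $\mathbb R$. With probability $1-O(N^{-c})$, all $N$ eigenvalues of $H$ can be computed to within $N^{-c}$ in $O(N^{1+\epsilon}L^{(\omega-1)(d-2)})$ bit operations.*

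| Task | Methods above | Here, $\omega=3$ | Here, $\omega=2.372$ |
|---|---|---|---|
| $d=3$, window of width $L^{-2}$ | $N^2$, or $N^{2\omega/3}\approx N^{1.58}$ | $N^{1+\epsilon}$ | $N^{1+\epsilon}$ |
| $d=3$, entire spectrum | $N^2$ | $N^{5/3+\epsilon}$ | $N^{1.46}$ |
| $d=2$, entire spectrum | $N^2$ | $N^{1+\epsilon}$ | $N^{1+\epsilon}$ |

The case $v^0_x=0$ is the model of Lloyd (1969), one of the three models used by Slevin and Ohtsuki (1999) to test universality at the Anderson transition.

For pure box disorder in $d=3$, Gao (2026, Proposition 2 and estimate H1) states that $y^2\sum_x x_1^2\,\mathbb E|G_y(x,0)|^2$ is bounded at weak disorder, uniformly on compact subsets of a metallic interval near the lower band edge. That preprint describes its proof as awaiting independent verification. Subject to it, Theorem 1 applies there too. We do not use it below.

## 3. Green function bounds

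We first verify (D) for the disorder of Corollary 2. The mechanism is known: OpenAI (2026, Section 3) shows that closing an absorbing port with a Cauchy-distributed potential cannot increase the mean scattering energy. We give a short determinant proof of the form needed here.

**Proposition 3.** *For the disorder of Corollary 2, (D) holds at every energy with $\sigma=2/\gamma^2$.*

*Proof.* Condition on $v^0$ and restrict to a finite box of $n$ sites. Write $S=S_0+\gamma\xi$ for the restriction of $\hat H-E$. Let $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For real positive definite $2\times2$ matrices $g_x$ consider

$$
\mathcal A=S\otimes\Omega+\bigoplus_x g_x .
$$

The first term is antisymmetric, so $\det\mathcal A>0$.

Fix a site $x$. Let $\mathcal A'$ be the block of $\mathcal A$ on the other sites, and let $b$ and $-b^T$ be the coupling blocks. The Schur complement at $x$ is $S_{xx}\Omega+g_x+b\mathcal A'^{-1}b^T$. Since $\mathcal A'^{-1}$ has positive definite symmetric part, this equals $(\gamma\xi_x+a)\Omega+g_x+g'$. Here $a$ is real, $g'\ge0$, and neither depends on $\xi_x$ or $g_x$. Hence

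$$
\det\mathcal A=\det\mathcal A'\cdot\big[(\gamma\xi_x+a)^2+\det(g_x+g')\big].
$$

For any positive definite $\hat g$ with $\det\hat g=1$, the Poisson integral and Minkowski's determinant inequality give

$$
\begin{aligned}
\mathbb E_{\xi_x}\log\big[(\gamma\xi_x+a)^2+\det(g_x+g')\big]
&=\log\Big[a^2+\big(\gamma+\sqrt{\det(g_x+g')}\big)^2\Big]\\
&\le\log\big[a^2+\det(g_x+\gamma\hat g+g')\big].
\end{aligned}
$$

So deleting $\xi_x$ and adding $\gamma\hat g$ to $g_x$ cannot decrease $\mathbb E\log\det\mathcal A$.

Take $\hat g_x=\operatorname{diag}(e^{f_x},e^{-f_x})$ and $g_x=y\hat g_x$ for a real function $f$. Then $\log\det\mathcal A$ equals

$$
\Phi_{S,y}(f)=\log\det\big(y^2+e^{f}Se^{-f}S\big).
$$

Treating the sites one at a time yields

$$
\mathbb E\,\Phi_{S,y}(f)\le\Phi_{S_0,y+\gamma}(f). \tag{3}
$$

At $f=0$ all the matrices commute with $1\otimes\Omega$. Then $g'$ is scalar, and (3) is an equality.

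By the Cauchy–Binet formula,

$$
e^{\Phi_{S,y}(f)}=\sum_{|I|=|I'|}y^{2(n-|I|)}(\det S_{II'})^2\,e^{f(I)-f(I')},
\qquad f(I)=\sum_{x\in I}f_x .
$$

Thus $\Phi_{S,y}(t\theta)-\Phi_{S,y}(0)$ is the cumulant generating function of a symmetric random variable bounded by $\|\theta\|_1$. Its second-order expansion in $t$ is therefore uniform in $S$, and (3) passes to the second derivatives at $t=0$.

To compute these, note that at $t=0$ the matrix $\mathcal A$ equals $y\pm iS$ on the eigenspaces of $\Omega$, and that $\operatorname{diag}(1,-1)$ exchanges these spaces. With $G=(S-iy)^{-1}$, the second derivative of $\log\det\mathcal A$ is

$$
2y^2\big[\operatorname{tr}(GG^*\theta^2)-\operatorname{tr}(G\theta G^*\theta)\big]=\|[\theta,yG]\|_{\rm HS}^2 .
$$

Consequently

$$
\mathbb E\|[\theta,yG]\|^2_{\rm HS}
\le(y+\gamma)^2\big\|[\theta,(S_0-i(y+\gamma))^{-1}]\big\|_{\rm HS}^2
\le\gamma^{-2}\|[\theta,S_0]\|_{\rm HS}^2 .
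$$

The last expression is at most $2\gamma^{-2}\sum_{\rm bonds}(\theta_x-\theta_{x'})^2$. Strong resolvent convergence and Fatou's lemma remove the box. ∎

## 4. Channel counting

Condition (D) controls only an averaged second moment. The algorithm needs much more: a small space that approximates *every* local wave to superpolynomial accuracy, with high probability. We obtain it by lowering the damping in stages and iterating contractions over nested sets. The latter device is familiar for elliptic equations (Bebendorf and Hackbusch, 2003; Babuška and Lipton, 2011).

Fix $E\in J$ and $2\le\ell\le L$, and put $\eta=\ell^{-2}$. For finite $A\subset\mathbb Z^d$, let $A^w$ be the set of sites within max-norm distance $w$ of $A$. Let $\|\cdot\|_A$ be the $\ell^2$ norm on $A$.

A *$y$-wave* on a set $D$ is a function $u$ on $D$ with $(\hat H-E-iy)u=0$ at each site whose neighbours all lie in $D$. Define $n_y(A,w,\alpha)$ as the least number of linear conditions on $y$-waves on $A^w$ that imply

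$$
\|u\|_A\le\alpha\|u\|_{A^w}.
$$

This number depends only on the potential in $A^w$, and is at most $|A|$. Restrictions of waves are waves. Hence it is non-increasing in $w$, and

$$
n_y(A,qw,2^{-q})\le\sum_{s=0}^{q-1}n_y(A^{sw},w,\tfrac12). \tag{4}
$$

**Lemma 4.** *If $w\ge1$ and $|A^w|\le(2\ell)^d$, then $\mathbb E\,n_\eta(A,w,\frac12)\le C\ell^{d+\epsilon}/w^2$.*

*Proof.* Let $\nu(y,w)$ be the supremum of $\mathbb E\,n_y(A,w,\frac12)$ over such $A$. It is non-increasing in $w$. The wave equation gives $y\|u\|_A\le2d\|u\|_{A^1}$, so $\nu(4d,w)=0$.

Let $K>1$ and $y'=y/K$. Take a $y'$-wave $u$ on $A^{2w}$, extend it by zero, and put

$$
\tilde u=G_y(\hat H-E-iy')u .
$$

Then $\tilde u$ restricts to a $y$-wave on $A^{2w}$, and $\|\tilde u\|\le\|u\|$ by the spectral theorem. Conversely, $u=T\tilde u$ with

$$
T=1-i(y-y')G_{y'},\qquad\|T\|\le K .
$$

Let $\theta=\max(0,1-\operatorname{dist}(\cdot,A)/w)$. From $\theta u=T\theta\tilde u+[\theta,T]\tilde u$ we get

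$$
\|u\|_A\le K\|\tilde u\|_{A^w}+\|[\theta,T]\tilde u\| .
$$

The first term is at most $\|u\|/4$ after $n_y(A^w,w,1/(4K))$ linear conditions. The second is at most $\|u\|/4$ if $\tilde u$ is orthogonal to the right singular vectors of $[\theta,T]$ with singular value above $1/4$. Their number is at most

$$
16\|[\theta,T]\|^2_{\rm HS}\le16K^2\|[\theta,y'G_{y'}]\|_{\rm HS}^2 .
$$

By (D) this has mean at most $CK^2\ell^d/w^2$.

Now replace $w$ by $qw$, where $q=\lceil\log_2 4K\rceil$, and use (4). This gives

$$
\nu(y/K,\,2qw)\le q\,\nu(y,w)+CK^2\ell^d/w^2 .
$$

Choose $p=\lceil8/\epsilon\rceil$ and $K=(4d\ell^2)^{1/p}$. Then $p$ steps lead from $y=4d$ to $y=\eta$, and

$$
\nu\big(\eta,(2q)^pw_0\big)\le Cp\,q^pK^2\ell^d/w_0^2 \qquad (w_0\ge1).
$$

Here $K^2\le C\ell^{\epsilon/2}$ and $q=O(\log\ell)$. For $w\ge(2q)^p$, take $w_0=\lfloor w/(2q)^p\rfloor$. For smaller $w$, the bound $n_\eta\le|A|$ suffices. ∎

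**Lemma 5.** *Fix $c'>0$. Let $D$ be a cube with $|D^w|\le(2\ell)^d$ and $w\ge(\log N)^3$. With probability at least $1-N^{-c'}$,*

$$
n_\eta(D,w,\tfrac18)\le C(\log N)^5\,\ell^{d+\epsilon}/w^2 .
$$

*Proof.* Put $k=\lceil c'\log_2N\rceil$, $q=\lceil\log_2(8\sqrt d\,\ell)\rceil$, $w'=\lfloor w/(4kq)\rfloor\ge1$ and $t=qw'$. For $s=1,\dots,k$, let $\Sigma_s$ be the double layer of sites at distance $a_s=(4s-2)t$ or $a_s+1$ from $D$. The sets $\Sigma_s^t$ are disjoint and lie in $D^w$.

Let $u$ be an $\eta$-wave on $D^w$. Multiply the wave equation by $\bar u$, sum over $D^{a_s}$, and take imaginary parts. Only the damping and the bonds leaving $D^{a_s}$ contribute, so

$$
\eta\|u\|^2_{D^{a_s}}\le d\,\|u\|_{\Sigma_s}^2 .
$$

Thus $\|u\|_D\le\sqrt d\,\ell\,\|u\|_{\Sigma_s}$, and

$$
n_\eta(D,w,\tfrac18)\le\min_s\,n_\eta(\Sigma_s,t,2^{-q}).
$$

The $k$ variables on the right are independent. By (4) and Lemma 4, each has mean at most $Cq^3k^2\ell^{d+\epsilon}/w^2$. By Markov's inequality, they all exceed twice this bound with probability at most $2^{-k}$. ∎

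We also use the following estimate (Graf and Vaghi, 2007; Bellissard et al., 2007). If $H_D$ is the restriction of $H$ to a set $D$ and $I$ is an interval, then

$$
\mathbb P(H_D\text{ has at least }n\text{ eigenvalues in }I)\le\frac{(\pi\rho_\infty|I||D|)^n}{n!}. \tag{5}
$$

To treat a whole energy window at once, we encode an eigenfunction $\psi$ of energy $E+t\eta$, $|t|\le1$, as the sequence $(\psi,t\psi,\dots,t^m\psi)$. All these sequences annihilate the *defects*

$$
e_k=(H-E)\psi_k-\eta\psi_{k+1},\qquad0\le k<m, \tag{6}
$$

which are linear in $(\psi_0,\dots,\psi_m)$ and do not involve $t$.

**Lemma 6.** *Fix $c'>0$ and let $m=O(\log^2N)$. Let $Q$ be a cube of even side $\ell\le L/4$, and let $B=Q^{\ell/2}$. With probability at least $1-N^{-c'}$, there are at most $C\ell^{d-2}N^\epsilon$ linear conditions on sequences $(\psi_0,\dots,\psi_m)$ that imply*

$$
\|\psi_0\|_Q\le2^{-m}\max_k\|\psi_k\|_B+\frac3\eta\max_k\|e_k\|_B . \tag{7}
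$$

*Proof.* If $\ell\le(\log N)^6$, impose $\psi_0=0$ on $Q$. Otherwise put $w=\lfloor\ell/(2m)\rfloor\ge(\log N)^3$ and $D_k=Q^{kw}\subset B$ for $0\le k\le m$. The cube $B$ does not wrap around the torus, so Lemma 5 applies inside it. Write $e=\max_k\|e_k\|_B/\eta$.

Fix $0\le s\le k<m$ and let $D=D_{k+1}$. By (6), the function

$$
u=\psi_s-(H_D-E-i\eta)^{-1}\big[\eta(\psi_{s+1}-i\psi_s)+e_s\big]
$$

is an $\eta$-wave on $D$. It depends linearly on the sequence. Impose two sets of conditions:

1. On $D$, the function $\psi_{s+1}-i\psi_s$ is orthogonal to the eigenvectors of $H_D$ with eigenvalue within $8\eta$ of $E$.
2. The wave $u$ satisfies the $n_\eta(D_k,w,\frac18)$ conditions that give $\|u\|_{D_k}\le\|u\|_D/8$.

Let $a=\max(\|\psi_s\|_D,\|\psi_{s+1}\|_D)$. The first set gives $\|u-\psi_s\|_D\le a/4+e$. The second then gives

$$
\|\psi_s\|_{D_k}\le\frac a4+e+\frac18\Big(\frac{5a}4+e\Big)\le\frac a2+\frac98e .
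$$

Do this for all pairs $s\le k<m$. The numbers $a_k=\max_{s\le k}\|\psi_s\|_{D_k}$ then obey $a_k\le a_{k+1}/2+9e/8$, which implies (7).

There are at most $m^2$ pairs. By (5), the first set has $O(\ell^{d-2}+\log N)$ conditions. By Lemma 5, the second has $O(m^2(\log N)^5\ell^{d-2+\epsilon})$ conditions. Both bounds hold for all $k$ except with probability $N^{-c'}$. Since $\ell^\epsilon\le N^{\epsilon/2}$, the total is as claimed. ∎

## 5. Renormalization and decimation

The algorithm doubles the side of the cubes and quarters the width of the energy window at each step. Like Lin et al. (2012) and Lin (2017), it uses local bases adapted to the Hamiltonian. The bases are nested, as in hierarchical matrices, and are never formed explicitly.

Put $h=N^{c+2}$. With probability $1-O(N^{-c})$ we have $\|H\|\le h$, which we now assume. Let $2^{j_*}=L/4$ and define the tolerances

$$
\delta_j=(hN^2)^j\,2^{-m},\qquad0\le j\le j_* .
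$$

Choose $m=O(\log^2N)$ so that $\delta_{j_*}\le h^{-3}N^{-2c-5}$.

At level $j$, tile the lattice by cubes of side $2^j$. Cut $J$ into $4^s$ equal *windows*, with $s\ge0$ minimal such that their half-width is at most $4^{-j}$. There are at most $1+2|J|4^j$ windows, and each lies in a window of the preceding level.

To each window $I$ and cube $q$ we associate a matrix $U_q$ with orthonormal columns supported in $q$. With $\chi_q$ the indicator function of $q$, it will satisfy

$$
\|(1-U_qU_q^*)\chi_q\psi\|\le\delta_j\quad\text{for every unit eigenvector }\psi\text{ of }H\text{ with eigenvalue in }I. \tag{8}
$$

We store the small matrices

$$
U_q^*HU_{q_1},\qquad U_{q_1}^*H\chi_qHU_{q_2}, \tag{9}
$$

which vanish unless $q_1$ and $q_2$ are equal or adjacent to $q$. At level $0$ the cubes are sites, $U_q$ is the site vector, and (8) is trivial.

Consider now a window of level $j+1$, with centre $E$, and a cube $Q$ of side $\ell=2^{j+1}$. Put $\eta=\ell^{-2}$ and $B=Q^{\ell/2}$. The larger cube $B'=Q^\ell$ consists of $6^d$ cubes of level $j$. Let $X$ be the span of their bases for the parent window. Set

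$$
\zeta=30h\delta_j,\qquad\tau=6\zeta/\eta .
$$

The decimation step has three parts.

1. Form the matrix $F\ge1$ of the following quadratic form in $\Psi=(\psi_0,\dots,\psi_m)\in X^{m+1}$:
$$
F[\Psi]=\sum_{k\le m}\|\psi_k\|^2+\zeta^{-2}\sum_{k<m}\|e_k\|_B^2 .
$$
Since $B$ is a union of level-$j$ cubes, this needs only (9).
2. Let $\Pi$ select the coordinates of $\chi_Q\psi_0$, and diagonalize $\Gamma=\Pi F^{-1}\Pi^*$. Collect the eigenvectors with eigenvalue above $\tau^2$ as the columns of a matrix $C_Q$, and store it.
3. Define $U_Q=\big(\bigoplus_{q\subset Q}U_q\big)C_Q$. Once all $C_Q$ are known, obtain the new matrices (9) by summing the old ones and multiplying them on both sides by the appropriate $C$'s.

To allow for rounding, we let step 2 diagonalize any Hermitian $\tilde\Gamma$ with $\|\tilde\Gamma-\Gamma\|\le\tau^2/2$.

**Lemma 7.** *The step preserves (8). On the event of Lemma 6, $C_Q$ has at most $C\ell^{d-2}N^\epsilon$ columns.*

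*Proof.* Let $P=C_QC_Q^*$. Then $\|(1-P)\Gamma(1-P)\|\le2\tau^2$, and so

$$
\|(1-P)\Pi\Psi\|^2\le2\tau^2F[\Psi]\qquad\text{for all }\Psi\in X^{m+1}. \tag{10}
$$

Let $\psi$ be a unit eigenvector with eigenvalue $\lambda=E+t\eta$ in the window, so that $|t|\le1$. Let $\varphi$ be the projection of $\chi_{B'}\psi$ onto $X$. By (8),

$$
\|\varphi-\chi_{B'}\psi\|\le6^{d/2}\delta_j\le15\delta_j .
$$

The sequence $\Psi=(t^k\varphi)_k$ has defects $t^k(H-\lambda)\varphi$. Since $(H-\lambda)\chi_{B'}\psi$ vanishes on $B$, their norms on $B$ are at most $2h\cdot15\delta_j=\zeta$. Hence $F[\Psi]\le2m+1$. By (10), the distance from $\chi_Q\psi$ to the range of $U_Q$ is at most

$$
15\delta_j+\tau\sqrt{4m+2}\le hN^2\delta_j=\delta_{j+1}.
$$

For the rank, note that $2^{-m}\le\zeta/\eta$. Under the conditions of Lemma 6, inequality (7) gives

$$
\|\Pi\Psi\|^2\le16(\zeta/\eta)^2F[\Psi]\le\tfrac12\tau^2F[\Psi].
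$$

By the min–max principle, the number of eigenvalues of $\Gamma$ above $\tau^2/2$ is at most the number of these conditions. The same bound then holds for the number of eigenvalues of $\tilde\Gamma$ above $\tau^2$. ∎

## 6. Energy levels and wave functions

**Extraction.** Put $\Delta=N^{-c-3}$. The windows of level $j_*$ have $O(N^2)$ endpoints. By (5) with $n=1$, with probability $1-O(N^{-c})$ no eigenvalue of $H$ lies within $\Delta$ of any of them.

Fix such a window $I=[E-\mu,E+\mu]$. Its half-width satisfies $\mu\ge1/(2N)$. Let $U$ be the direct sum of its $4^d$ bases. From (9), form

$$
A=U^*HU,\qquad R=U^*\big((H-E)^2-\mu^2\big)U .
$$

Compute an orthonormal basis $Y$ of the negative spectral subspace of $R$, and return the eigenvalues of $Y^*AY$. The use of $R$ excludes spurious Ritz values, as we now show.

Let $\mathcal P$ be the spectral subspace of $H$ for $I$. By (8), every unit vector of $\mathcal P$ lies within $\beta=8\sqrt N\delta_{j_*}$ of the range of $U$. The direct rotation (Davis and Kahan, 1970) that takes the projection of $\mathcal P$ on this range back to $\mathcal P$ is a unitary $V$ with $\|V-1\|\le2\beta$. The range of $U'=VU$ contains $\mathcal P$.

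Let $R'$ be $R$ with $U'$ in place of $U$, so that $\|R-R'\|=O(h^2\beta)$. Since $\mathcal P$ is invariant under $H$, the subspace $U'^*\mathcal P$ reduces $R'$. With $\kappa=\mu\Delta$, we have $R'\le-\kappa$ on this subspace and $R'\ge\kappa$ on its complement.

Weyl's inequality and the Davis–Kahan theorem now show that $Y$ has exactly $\dim\mathcal P$ columns, and that $UY$ is within $O(h^2\beta/\kappa)$ of an isometry onto $\mathcal P$. The returned eigenvalues therefore match those of $H$ in $I$ one to one. Their errors, and the residuals of the corresponding Ritz vectors, are

$$
O(h^3\beta/\kappa)=O(N^{-c-1/2}).
$$

**Rounding.** Every dense operation is a matrix product or a Hermitian eigendecomposition, the latter also supplying $F^{-1}$. We use the following result of Shah (2025), which builds on Banks et al. (2023). Given a Hermitian $n\times n$ matrix $M$ and $\delta>0$, a randomized algorithm finds a matrix $W$ and a real diagonal matrix $\Lambda$ with

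$$
\|M-W\Lambda W^*\|\le\delta\|M\|,\qquad\|W^*W-1\|\le\delta ,
$$

in $O(n^{\omega+\epsilon}\operatorname{polylog}(n/\delta))$ bit operations and with probability at least $1/2$. The output can be checked at the same cost, so $O(\log N)$ repetitions make failure negligible.

For the analysis, define the $C_Q$ through the unitary polar factors of the computed matrices $W$. The $U_Q$ are then exact isometries. The errors in (9) grow by at most a polynomial factor in $N$ per level, over $O(\log N)$ levels.

Furthermore $F\ge1$, while $\|F\|$, $\tau^{-1}$ and $\beta^{-1}$ are all $e^{O(\log^2N)}$. Working to accuracy $e^{-C\log^2N}$, including when reading the $v_x$, therefore ensures $\|\tilde\Gamma-\Gamma\|\le\tau^2/2$ at every step. It also keeps the errors in $A$ and $R$ below $\beta$, which the extraction argument tolerates. Thus polylogarithmically many bits per number suffice.

**Proof of Theorem 1.** There are $O(N^4)$ pairs of a window and a cube. Lemma 6 with $c'=c+4$ covers them all, except with probability $O(N^{-c})$.

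By Lemma 7, each decimation step at side $\ell$ consists of $O(1)$ dense operations in dimension $O(m\ell^{d-2}N^\epsilon)$. The same is true of each extraction, with $\ell=L/4$. The total cost is therefore

$$
N^{O(\epsilon)}\sum_{\ell=2,4,\dots,L/4}\big(1+|J|\ell^2\big)\,\frac N{\ell^d}\,\ell^{\omega(d-2)} .
$$

For $d\le3$ and $\omega\le3$ we have $\omega(d-2)\le d$. Also $2-d+\omega(d-2)=(\omega-1)(d-2)$. Rescaling $\epsilon$ gives (2).

A Ritz vector is written out by applying the stored $C_Q$ from the top level down. This costs $N^{O(\epsilon)}\sum_\ell N\ell^{-d}\ell^{2(d-2)}=N^{1+O(\epsilon)}$. ∎

Condition (D) entered only through the ranks. The output is therefore correct with probability $1-O(N^{-c})$ for every disorder allowed in Section 1, whether or not (D) holds.

**Proof of Corollary 2.** Take $\epsilon<1$ and $E_*=N^\epsilon$. Proposition 3 and Theorem 1 give the eigenvalues in $[-E_*,E_*]$ within the stated cost, after rescaling $\epsilon$. It remains to treat the Lorentzian tails.

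Let $Z=\{x:|v_x|>E_*/2\}$, and let $p$ be a constant to be chosen. Let $H'$ be $H$ with the bonds between $Z^p$ and its complement deleted. Suppose $\varphi$ is a unit eigenvector of $H$ or $H'$ whose eigenvalue has modulus at least $E_*-1$. At $x\notin Z$ the eigenvalue equation gives

$$
|\varphi(x)|\le\frac{8d}{E_*}\max_{x'\sim x}|\varphi(x')| .
$$

Hence $|\varphi|\le(8d/E_*)^p$ at the endpoints of the deleted bonds. On the span of all such eigenvectors of either matrix, $H-H'$ thus has norm at most $2dN(8d/E_*)^p$. This is below $N^{-c-4}$ for a sufficiently large constant $p$.

By the min–max principle, the $k$-th largest eigenvalues of $H$ and $H'$ differ by at most $N^{-c-4}$ whenever either exceeds $E_*-\frac12$. The same holds at the lower end. No eigenvalue of $H$ is within $\Delta$ of $\pm E_*$. So the eigenvalues of $H$ and $H'$ outside $[-E_*,E_*]$ correspond one to one.

The block of $H'$ outside $Z^p$ has norm less than $E_*$, so these eigenvalues come from the connected components of $Z^p$. Each site belongs to $Z$ independently with probability $O(N^{-\epsilon})$. For fixed $n$, some component contains at least $n$ sites of $Z$ with probability $O(N^{1-n\epsilon})$. Taking $n$ large, all components have bounded size with probability $1-O(N^{-c})$. They are diagonalized directly in $O(N\operatorname{polylog}N)$ operations. ∎

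## 7. Conclusions

A bounded conductivity reduces the number of local degrees of freedom needed for diagonalization from $\ell^{d-1}$ to about $\ell^{d-2}$. In three dimensions this makes a Thouless window available in almost linear time, and the entire spectrum of the Lloyd model in subquadratic time, without fast matrix multiplication.

Two limitations remain. We have not proved (D) for pure box or Gaussian disorder, so for these laws the running time is conditional, including at the critical point of the standard model. The bounds are also asymptotic, with large constants and logarithmic factors. The algorithm has not been implemented, and we make no claim about the system size at which it would overtake existing codes.
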